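\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FW}{\operatorname{FW}}

\title{An optimal convolution bound for eigenvalues of\\ Hadamard products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
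\emergencystretch=2em
\maketitle

\begin{abstract}
Let $\mu_k(X)$ be the smallest eigenvalue that occurs among the
principal submatrices of order $k$ of a matrix $X$. Luo and Yang
recently showed that $\mu_k(A\circ B)\geq\mu_i(A)\mu_j(B)$ for
positive semidefinite $A,B$ whenever $i+j=k+1$. We prove
\[
 \mu_k(A\circ B)\geq
 \sum_{i=1}^k\mu_i(A)\mu_{k+1-i}(B)-\sum_{i=2}^k\mu_i(A)\mu_{k+2-i}(B).
\]
The right-hand side is the area of the union of the rectangles whose
individual areas are the earlier bounds, and it can be nearly $k$
times the largest of them. The inequality is best possible for every
choice of lower bounds on the numbers $\mu_i(A)$ and $\mu_j(B)$,
simultaneously for all $k$. We also determine the cases of equality.
The proof constructs a nested chain of spectral minorants by volume
sampling and a maximum principle. It gives a matrix inequality that
also contains the projection bound of Horn, Luo, Xu, and Yang.
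Optimal multifactor and Khatri--Rao bounds follow.
\end{abstract}

\section{Introduction}\label{sec:introduction}

By a theorem of Schur \cite{Schur1911,HornJohnson2013}, the entrywise,
or Hadamard, product $A\circ B$ of two positive semidefinite matrices
is again positive semidefinite. It may be nonsingular although neither
factor is. Conditions for this in terms of ranks and Kruskal ranks are
given in \cite{YangStoicaTang2019,HornYang2020}, and quantitative
versions in \cite{HornLuoXuYang2026,LuoYang2026}. The quantitative
versions are expressed through least eigenvalues of principal
submatrices. We determine the best bound that these numbers can give.

We work over $\C$ and write $X\succeq0$ for a Hermitian positive
semidefinite matrix. If $X$ has order $n$, its rank is $r_X$, its
eigenvalues are $\lambda_1(X)\geq\cdots\geq\lambda_n(X)=\lambda_{\min}(X)$,
its diagonal part is $\diag(X)$, and its principal submatrix on
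$S\subseteq\{1,\dots,n\}$ is $X[S]$. Put
\[
 \mu_k(X)=\min_{|S|=k}\lambda_{\min}(X[S])
 =\min\{x^*Xx:\|x\|=1,\ |\supp x|\leq k\}.
\]
Then $\mu_1(X)$ is the least diagonal entry,
$\mu_n(X)=\lambda_{\min}(X)$, and $\mu_k(X)\leq\lambda_k(X)$ by
interlacing. We call $a\in\R^n$ a \emph{profile} if
$a_1\geq\cdots\geq a_n\geq0$, and we always set $a_{n+1}=0$.
Profiles are compared entrywise. For $X\succeq0$, the vector
$\mu(X)=(\mu_1(X),\dots,\mu_n(X))$ is a profile.

Luo and Yang \cite[Theorem~1.1]{LuoYang2026} proved that
\begin{equation}\label{eq:LY}
 \mu_k(A\circ B)\geq\max_{i+j=k+1}\mu_i(A)\mu_j(B),
 \qquad A,B\succeq0.
\end{equation}
This removed a factor of order $1/k$ from the robust Kruskal-rank
estimate of Bhaskara, Charikar, and Vijayaraghavan
\cite[Lemma~A.4]{BCV2014}. We show that the $k$ terms in
\eqref{eq:LY} can be added, provided that their overlaps are
subtracted. For profiles $a,b$ and $k\in\{1,\dots,n\}$, define
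\begin{equation}\label{eq:star}
 (a\star b)_k=\sum_{i=1}^k a_ib_{k+1-i}-\sum_{i=2}^k a_ib_{k+2-i}
 =\operatorname{area}\Bigl(\,\bigcup_{i+j=k+1}[0,a_i]\times[0,b_j]\Bigr).
\end{equation}
The area description shows that $a\star b$ is a profile, symmetric
and nondecreasing in $a$ and $b$.

\begin{theorem}[Main inequality and its optimality]\label{thm:main}
Let $n\geq1$.
\begin{enumerate}
\item If $A,B\succeq0$ have order $n$, then
\begin{equation}\label{eq:main}
 \mu_k(A\circ B)\geq\bigl(\mu(A)\star\mu(B)\bigr)_k,
 \qquad k\in\{1,\dots,n\}.
\end{equation}
\item For all profiles $a,b\in\R^n$ and every $\varepsilon>0$, there
are real positive definite $A,B$ of order $n$ such that, for all $k$,
\[
 a_k\leq\mu_k(A)\leq a_k+\varepsilon,\qquad
 b_k\leq\mu_k(B)\leq b_k+\varepsilon,\qquad
 \mu_k(A\circ B)\leq(a\star b)_k+\varepsilon.
\]
\end{enumerate}
Consequently,
\[
 \inf\{\mu_k(A\circ B):A,B\succeq0,\ \mu(A)\geq a,\ \mu(B)\geq b\}
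 =(a\star b)_k.
\]
\end{theorem}

Thus every lower bound for $\mu_k(A\circ B)$ that is a continuous or
a nondecreasing function of the two profiles is dominated by
\eqref{eq:main}. Inequality \eqref{eq:LY} keeps only the largest
rectangle in \eqref{eq:star}. For $a_i=b_i=\rho^{i-1}$ with
$0<\rho<1$, that rectangle has area $\rho^{k-1}$, whereas
$(a\star b)_k=\rho^{k-1}\bigl(k-(k-1)\rho\bigr)$.

The operation $\star$ is a convolution. For a polynomial $g$, let
$\tau_k(g)$ be the sum of its coefficients of degree at least $k-1$,
and put
\[
 g_a(z)=\sum_{i=1}^n(a_i-a_{i+1})z^{i-1},
\]
so that $a_k=\tau_k(g_a)$. Cutting the union in \eqref{eq:star} into
the cells $(a_{i+1},a_i]\times(b_{j+1},b_j]$ gives
\begin{equation}\label{eq:convolution}
 (a\star b)_k=\sum_{i+j\geq k+1}(a_i-a_{i+1})(b_j-b_{j+1})
 =\tau_k(g_ag_b).
\end{equation}

A different estimate, due to Horn, Luo, Xu, and Yang
\cite[Theorem~2]{HornLuoXuYang2026}, uses the eigenvectors of one
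factor. If $P_r$ is the orthogonal projection onto the span of $r$
leading eigenvectors of $B$, then
\begin{equation}\label{eq:projection}
 \lambda_{\min}(A\circ B)\geq L_{\rm proj}(A\mid B)
 :=\max_r\,\mu_{n-r+1}(A)\lambda_r(B)\min_\ell(P_r)_{\ell\ell}.
\end{equation}
Neither of \eqref{eq:LY} and \eqref{eq:projection} implies the other
\cite[Section~4]{LuoYang2026}. Theorem~\ref{thm:matrix} below is a
single matrix inequality that implies both \eqref{eq:main} and
\eqref{eq:projection}.

From \cite{LuoYang2026} we take the idea of replacing $B$ by a
spectral minorant that has small factor width and a large diagonal,
and the use of spectral truncation to build it. There, each index $j$
has its own minorant. To add the resulting estimates, we need
minorants for all $j$ at once, with successive differences of small
factor width. The construction of this chain is the main step.
It rests on a differential identity for the expected Schur complement
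under volume sampling. The only nonelementary ingredient is a
stochastic domination theorem of Borcea, Br\"and\'en, and Liggett
\cite{BBL2009}.

In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}(1) from
the nested-minorant lemma, find the equality cases, and prove
Theorem~\ref{thm:main}(2). The lemma itself is proved in
Section~\ref{sec:lemma}. Section~\ref{sec:comparison} compares the
result with the earlier bounds, Section~\ref{sec:extensions} treats
several factors, and Section~\ref{sec:conclusions} closes with an open
question.

\section{Proof, equality, and sharpness}\label{sec:proof}

\subsection{The nested minorants and the main proof}

Let $\FW_s$ be the cone of matrices of order $n$ with factor width at
most $s$ \cite{Boman2005}. Its members are the sums
$\sum_{|S|=s}Z_S$, where each $Z_S\succeq0$ vanishes outside
$S\times S$. This convex cone is closed, because the trace of such a
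sum bounds its terms. Applying Schur's theorem to $A[S]-\mu_s(A)I$ and
$Z_S[S]$, and summing over $S$, gives
\begin{equation}\label{eq:fw-schur}
 A\circ Z\succeq\mu_s(A)\diag(Z),\qquad Z\in\FW_s.
\end{equation}

We write $\sigma_m$ for the $m$th elementary symmetric function, with
$\sigma_0=1$, and $x_{\hat k}$ for the vector $x$ with its $k$th entry
deleted.

\begin{definition}[Sampled truncations]\label{def:W}
Let $X\succeq0$ have eigenvalues $x=(x_1,\dots,x_n)$ and corresponding
orthonormal eigenvectors $u_1,\dots,u_n$. Set
\begin{equation}\label{eq:V}
 V_m(X)=\sum_{k=1}^n\frac{x_k\sigma_m(x_{\hat k})}{\sigma_m(x)}\,u_ku_k^*
 \qquad(0\leq m\leq r_X),
\end{equation}
and $V_m(X)=0$ for $m>r_X$. For $B\succeq0$ and $t\geq0$, let $T_t$ be
obtained from $B$ by replacing each eigenvalue $\lambda$ by
$\min\{\lambda,t\}$, and set
\[
 X_t=B-T_t,\qquad W_m(t)=T_t+V_m(X_t).
\]
\end{definition}

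Note that $V_0(X)=X$ and that $V_m(X)=0$ also for $m=r_X$. In
particular, $W_0(t)=B$ for every $t$.

\begin{lemma}[Nested minorants]\label{lem:nested}
Let $B\succeq0$ have order $n$.
\begin{enumerate}
\item Let $\beta$ be a profile with $\beta_j\leq\lambda_j(B)$ for all
$j$. There are matrices $M_1,\dots,M_{n+1}$, with $M_1=B$ and
$M_{n+1}=0$, such that
\[
 M_j-M_{j+1}\in\FW_{n-j+1},\qquad M_j\succeq W_{j-1}(\beta_j),
 \qquad j\in\{1,\dots,n\}.
\]
\item For all $j$ and $\ell$,
\begin{equation}\label{eq:diagonal}
 W_{j-1}\bigl(\mu_j(B)\bigr)_{\ell\ell}\geq\mu_j(B).
\end{equation}
If $B$ is singular, $j\geq2$, and $\mu_j(B)>0$, then equality in
\eqref{eq:diagonal} implies $B_{\ell\ell}=\mu_j(B)$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:lemma}. We first draw the
consequences.

\begin{theorem}[Matrix inequality]\label{thm:matrix}
Let $A,B\succeq0$ have order $n$, and put $a=\mu(A)$ and
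$c_j=a_{n-j+1}-a_{n-j+2}\geq0$. For every profile $\beta$ with
$\beta_j\leq\lambda_j(B)$ for all $j$,
\begin{equation}\label{eq:matrix}
 A\circ B\succeq\sum_{j=1}^n c_j\diag\bigl(W_{j-1}(\beta_j)\bigr).
\end{equation}
\end{theorem}
\begin{proof}
Take the matrices $M_j$ of Lemma~\ref{lem:nested}(1). By
\eqref{eq:fw-schur} and summation by parts,
\[
 A\circ B=\sum_{j=1}^nA\circ(M_j-M_{j+1})
 \succeq\sum_{j=1}^na_{n-j+1}\diag(M_j-M_{j+1})
 =\sum_{j=1}^nc_j\diag(M_j).
\]
Now use $c_j\geq0$ and $M_j\succeq W_{j-1}(\beta_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put $a=\mu(A)$ and $b=\mu(B)$. Taking $\beta=b$ in \eqref{eq:matrix}
and applying \eqref{eq:diagonal} gives
\[
 \lambda_{\min}(A\circ B)\geq\sum_{j=1}^n(a_{n-j+1}-a_{n-j+2})b_j
 =(a\star b)_n.
\]
This is the case $k=n$. For general $k$, apply it to $A[J]$ and
$B[J]$, where $|J|=k$. The profiles of these submatrices dominate
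$(a_1,\dots,a_k)$ and $(b_1,\dots,b_k)$. The area in \eqref{eq:star}
depends only on the first $k$ entries of each profile and is monotone
in them. Hence $\lambda_{\min}((A\circ B)[J])\geq(a\star b)_k$ for
every $J$.
\end{proof}

\subsection{Equality cases}

By the last proof, equality holds in \eqref{eq:main} exactly when
there is a set $J$ of size $k$ such that the pair $A[J],B[J]$ gives
equality at order $k$ and has the same right-hand side as $A,B$.
It is therefore enough to treat $k=n$.

\begin{proposition}[Equality]\label{prop:equality}
Let $A,B\succeq0$ have order $n$ and profiles $a,b$. Put
$A'=A-a_nI$ and $B'=B-b_nI$.
\begin{enumerate}
\item Suppose that $a_i>a_n$ and $b_j>b_n$ for some pair with
$i+j=n+1$. Then $\lambda_{\min}(A\circ B)=(a\star b)_n$ if and only if
\begin{equation}\label{eq:equality}
 A_{\ell\ell}=a_i,\quad B_{\ell\ell}=b_j
 \qquad\text{for some $\ell$ and some $i,j$ with $i+j=n+1$.}
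\end{equation}
\item Otherwise, $\lambda_{\min}(A\circ B)=(a\star b)_n$ if and only
if $A'\circ B'$ has a nonzero null vector that vanishes at every
$\ell$ with $a_n(B_{\ell\ell}-b_1)+b_n(A_{\ell\ell}-a_1)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a',b'$ be the profiles of $A',B'$. From \eqref{eq:star},
$(a\star b)_n=(a'\star b')_n+a_1b_n+a_nb_1-a_nb_n$. Therefore
\begin{equation}\label{eq:shift}
 \begin{aligned}
 A\circ B-(a\star b)_nI
 ={}&\bigl[A'\circ B'-(a'\star b')_nI\bigr]\\
 &+a_n\bigl(\diag(B)-b_1I\bigr)+b_n\bigl(\diag(A)-a_1I\bigr).
 \end{aligned}
\end{equation}
All three terms are positive semidefinite, so equality holds exactly
when they annihilate a common nonzero vector. In case 2 we have
$(a'\star b')_n=0$, and this is the stated criterion.

In case 1, condition \eqref{eq:equality} gives
$\lambda_{\min}(A\circ B)\leq a_ib_j\leq(a\star b)_n$, and hence
equality. Conversely, assume equality. By \eqref{eq:shift} it also
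holds for $A',B'$, and \eqref{eq:equality} is unchanged by the shifts.
We may thus assume that $A,B$ are singular and $(a\star b)_n>0$.

Let $p$ be the last index with $a_p>0$, and let $j=n+1-p$. Then
$j\geq2$ and $c_j=a_p>0$. Also $b_j>0$, since otherwise every
rectangle in \eqref{eq:star} would have area zero. Let $x$ be an
eigenvector of $A\circ B$ for its least eigenvalue, and fix $\ell$
with $x_\ell\neq0$. Evaluating \eqref{eq:matrix} at $x$, with
$\beta=b$, forces equality in \eqref{eq:diagonal} for this $j$ and
$\ell$. By Lemma~\ref{lem:nested}(2), $B_{\ell\ell}=b_j$, so
$B_{\ell\ell}=b_1=b_2$. Exchanging the factors gives
$A_{\ell\ell}=a_1$.

The principal submatrices of order $2$ of $B-b_2I$ are positive
semidefinite, so row $\ell$ of $B$ vanishes off the diagonal. The
$\ell$th entry of the eigenvalue equation now gives
$(a\star b)_n=a_1b_1$. The closed union in \eqref{eq:star} therefore
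fills $[0,a_1]\times[0,b_1]$. A rectangle of the union that contains
the corner $(a_1,b_1)$ supplies the indices in \eqref{eq:equality}.
\end{proof}

\subsection{Sharpness for every pair of profiles}

Vandermonde matrices are used in \cite[Proposition~2.4]{LuoYang2026}
to show that the index in \eqref{eq:LY} cannot be raised. To obtain
the exact constants, we let all nodes but one coalesce and give them
large weights. For $0<\delta<1/n$, put $s_1=1$ and $s_p=p\delta$ for
$2\leq p\leq n$. For a polynomial $g$ and $w>0$, define
\[
 K(g;\delta,w)=D_w\,[g(s_ps_q)]_{p,q=1}^n\,D_w,
 \qquad D_w=\diag(1,w,\dots,w).
\]
Then
\begin{equation}\label{eq:K-product}
 K(g;\delta,w)\circ K(h;\delta,w)=K(gh;\delta,w^2).
\end{equation}

\begin{lemma}\label{lem:confluent}
Let $g(z)=\sum_t\gamma_tz^t$ be a polynomial with nonnegative
coefficients, and suppose that $\gamma_0,\dots,\gamma_{n-1}>0$. Then
$K(g;\delta,w)$ is positive definite, and
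\[
 \lim_{\delta\downarrow0}\ \lim_{w\to\infty}
 \mu_k\bigl(K(g;\delta,w)\bigr)=\tau_k(g),\qquad k\in\{1,\dots,n\}.
\]
\end{lemma}
\begin{proof}
The matrix $G=[g(s_ps_q)]$ is the Gram matrix of the vectors
$u(s_p)$, where $u(s)=(\sqrt{\gamma_t}\,s^t)_{t\geq0}$. The nodes are
distinct, so these vectors are independent and $G$ is positive
definite.

Write $K=K(g;\delta,w)$ and let $|S|=k$. If $1\notin S$, then
$\lambda_{\min}(K[S])=w^2\lambda_{\min}(G[S])\to\infty$ as
$w\to\infty$. If $1\in S$, then every entry of $K[S]^{-1}$ tends to
zero except the $(1,1)$ entry, which equals $(G[S]^{-1})_{11}$. Hence
\[
 \lambda_{\min}(K[S])\longrightarrow\frac1{(G[S]^{-1})_{11}}
 =\operatorname{dist}\bigl(u(1),\
 \operatorname{span}\{u(s_p):p\in S\setminus\{1\}\}\bigr)^2.
\]
This span has a basis consisting of divided differences of $u$ of
orders $t=0,\dots,k-2$. As $\delta\downarrow0$, they converge to the
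vectors $u^{(t)}(0)/t!$, which are nonzero multiples of the coordinate
vectors indexed by $0,\dots,k-2$. The squared distance therefore tends
to $\sum_{t\geq k-1}\gamma_t=\tau_k(g)$, for every $S$ containing $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For $\eta>0$, let $g$ and $h$ be obtained by adding
$\eta(1+z+\cdots+z^{n-1})$ to $g_a$ and $g_b$. By
\eqref{eq:convolution}, for small $\eta$ and all $k\leq n$,
\[
 a_k<\tau_k(g)<a_k+\varepsilon,\qquad
 b_k<\tau_k(h)<b_k+\varepsilon,\qquad
 \tau_k(gh)<(a\star b)_k+\varepsilon.
\]
Take $A=K(g;\delta,w)$ and $B=K(h;\delta,w)$, with $\delta$ small and
then $w$ large. The assertion follows from \eqref{eq:K-product} and
Lemma~\ref{lem:confluent}, applied to $g$, $h$, and $gh$.
\end{proof}

\section{Proof of the nested-minorant lemma}\label{sec:lemma}

We first express $V_m$ as an average of Schur complements. This gives
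its factor width and the diagonal estimate. If the threshold $t$ were
the same for all $j$, the matrices $W_{j-1}(t)$ would already be
nested. The difficulty is that $W_m(t)$ need not be monotone in $t$.
We overcome it by passing to convex combinations of
$W_0(t),\dots,W_{j-1}(t)$.

\subsection{Volume sampling and factor width}

Let $X\succeq0$ be as in Definition~\ref{def:W}, and let
$0\leq m\leq r_X$. \emph{Volume sampling} \cite{DRVW2006} of size $m$
selects a set $S$ with $|S|=m$ with probability
$\det X[S]/\sigma_m(x)$. Let $I_S$ consist of the columns of $I$
indexed by $S$. When $X[S]$ is nonsingular, put
\[
 Q_S=I_SX[S]^{-1}I_S^*X,\qquad
 X/S=X-XQ_S=(I-Q_S)^*X(I-Q_S),
\]
with $Q_\varnothing=0$. Thus $X/S$ is the Schur complement of $X[S]$,
padded with zeros, and
\[
 y^*(X/S)y=\min_{\supp z\subseteq S}(y-z)^*X(y-z).
\]
It is positive semidefinite, its rows and columns in $S$ vanish, and
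it decreases when $S$ is enlarged.

We use the following result of Borcea, Br\"and\'en, and Liggett
\cite[Theorem~4.19]{BBL2009}, stated in coupling form by means of
Strassen's theorem \cite{Strassen1965}.

\begin{theorem}[Borcea--Br\"and\'en--Liggett]\label{thm:BBL}
Let $\pi$ be a probability measure on the subsets of $\{1,\dots,n\}$
such that $\sum_S\pi(S)\prod_{\ell\in S}z_\ell\neq0$ whenever all
$z_\ell$ have positive imaginary part. Suppose that the sizes $m$ and
$m+1$ both have positive probability. Then there is a random pair
$S\subset S'$ such that $S$ has the law of $\pi$ conditioned on size
$m$, and $S'$ has the law of $\pi$ conditioned on size $m+1$.
\end{theorem}

Part 1 of the next lemma is known; its proof repeats the adjugate
identity of \cite[Lemma~3.3]{RodomanovKropotov2020}.

\begin{lemma}\label{lem:sampling}
Let $X\succeq0$ have order $n$.
\begin{enumerate}
\item Under volume sampling of size $m\leq r_X$, we have
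$\E[X/S]=V_m(X)$, and the range of $\E[Q_S]$ lies in the range of $X$.
\item For $0\leq m\leq n-1$, both $V_m(X)$ and $V_m(X)-V_{m+1}(X)$
belong to $\FW_{n-m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is clear for $m=0$, so let $m\geq1$. The sum of the principal
minors of order $m$ is invariant under unitary similarity. Computing
its gradient at $X$ in the standard basis and in the eigenbasis gives
\[
 \sum_{|S|=m}I_S\adj(X[S])I_S^*
 =\sum_{k=1}^n\sigma_{m-1}(x_{\hat k})u_ku_k^*.
\]
Multiply on the right by $X$. A singular $X[S]$ then contributes
nothing: the matrix $Y=I_S\adj(X[S])$ satisfies $Y^*XY=0$, and so
$Y^*X=0$. We obtain
\[
 \E[Q_S]=\sum_{k=1}^n
 \frac{x_k\sigma_{m-1}(x_{\hat k})}{\sigma_m(x)}\,u_ku_k^*.
\]
This proves the range assertion. The formula for $\E[X/S]$ follows
from
\begin{equation}\label{eq:recurrence}
 \sigma_m(x)=\sigma_m(x_{\hat k})+x_k\sigma_{m-1}(x_{\hat k}).
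\end{equation}

In part 2, both matrices vanish if $m\geq r_X$. Otherwise,
$V_m(X)\in\FW_{n-m}$ by part 1. Let $\pi(S)$ be proportional to
$\det X[S]$, over all subsets $S$. Its generating polynomial is a
positive multiple of $\det(I+X^{1/2}\diag(z)X^{1/2})$. Suppose that
all $z_\ell$ have positive imaginary part and that $v$ is a null
vector of this matrix. Taking the imaginary part of the quadratic form
at $v$ gives $X^{1/2}v=0$, and then $v=0$. Thus Theorem~\ref{thm:BBL}
applies, and
\[
 V_m(X)-V_{m+1}(X)=\E[X/S-X/S'].
\]
Each matrix $X/S-X/S'$ is positive semidefinite and vanishes on the
$m$ rows and columns in $S$. The average therefore lies in
$\FW_{n-m}$.
\end{proof}

In particular,
\begin{equation}\label{eq:W-order}
 B=W_0(t)\succeq W_1(t)\succeq\cdots\succeq W_{n-1}(t)\succeq T_t.
\end{equation}
Moreover, $W_m(t)$ is continuous in $t\geq0$. Indeed, we may use one
eigenbasis of $B$ for all $t$, and \eqref{eq:V} is continuous in $x$
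where $\sigma_m(x)>0$. At the remaining points, continuity follows
from
\[
 \tr V_m(X)=(m+1)\frac{\sigma_{m+1}(x)}{\sigma_m(x)}
 \leq(m+1)\sum_{k>m}\lambda_k(X).
\]

\subsection{The diagonal estimate}

The estimate combines convexity with the formula for $\E[Q_S]$. The
latter is an unbiasedness property of a kind familiar from regression
by volume sampling \cite{DerezinskiWarmuth2018}.

\begin{proof}[Proof of Lemma~\ref{lem:nested}(2)]
For $0\leq t\leq\mu_j(B)$, put $X=X_t$ and $N=tI-T_t$. Then
\[
 X,N\succeq0,\qquad NX=0,\qquad X-N=B-tI,\qquad
 W_{j-1}(t)=tI+V_{j-1}(X)-N.
\]
Suppose first that $t<\lambda_j(B)$, so that $r_X\geq j$. Draw $S$ by
volume sampling of size $j-1$ from $X$, and let $z_S=(I-Q_S)e_\ell$,
where $e_\ell$ is the $\ell$th coordinate vector. The support of $z_S$
lies in $S\cup\{\ell\}$, so $z_S^*(X-N)z_S\geq0$. By
Lemma~\ref{lem:sampling}(1), $N\,\E[Q_S]=0$. Hence
\begin{equation}\label{eq:variance}
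 V_{j-1}(X)_{\ell\ell}=\E[z_S^*Xz_S]\geq\E[z_S^*Nz_S]
 =N_{\ell\ell}+\E\|N^{1/2}Q_Se_\ell\|^2.
\end{equation}
Thus $W_{j-1}(t)_{\ell\ell}\geq t$. This proves \eqref{eq:diagonal}
if $\mu_j(B)<\lambda_j(B)$. The case $\mu_j(B)=\lambda_j(B)>0$ follows
by continuity, and the case $\mu_j(B)=0$ is trivial.

Now let $B$ be singular, $j\geq2$, and $t=\mu_j(B)>0$. Then $N\neq0$.
If $t=\lambda_j(B)$, then $V_{j-1}(X)=0$, and \eqref{eq:diagonal}
gives $\tr N\leq0$, which is impossible. So $r_X\geq j$ and
\eqref{eq:variance} applies.

Assume equality in \eqref{eq:diagonal}, that is,
$V_{j-1}(X)_{\ell\ell}=N_{\ell\ell}$. Then $NQ_Se_\ell=0$ for every
$S$ of positive probability. If $X_{\ell\ell}>0$, one such $S$ contains
$\ell$, and it has $Q_Se_\ell=e_\ell$. This gives $N_{\ell\ell}=0$,
and hence $V_{j-1}(X)_{\ell\ell}=0$. But $r_X\geq j$ and \eqref{eq:V}
show that $V_{j-1}(X)$ and $X$ have the same kernel, a contradiction.
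Therefore $X_{\ell\ell}=0$, and
$t\leq B_{\ell\ell}=t-N_{\ell\ell}\leq t$.
\end{proof}

\subsection{A maximum principle in the threshold}

\begin{lemma}[Differential identity]\label{lem:derivative}
Let $t\geq0$, let $r$ be the rank of $X_t$, and let
$x=(x_1,\dots,x_r)$ list the positive eigenvalues of $X_t$. For
$1\leq m\leq r-1$, the right derivative of $W_m$ at $t$ is
\begin{equation}\label{eq:derivative}
 W_m'(t)=\frac{\sigma_{m-1}(x)}{\sigma_m(x)}
 \Bigl[2V_m(X_t)+(r-m-1)\bigl(W_m(t)-W_{m-1}(t)\bigr)\Bigr].
\end{equation}
\end{lemma}
\begin{proof}
The rank $r$ is constant on a right neighborhood of $t$, and there
$x_k=\lambda_k(B)-t$ for $k\leq r$. All matrices in
\eqref{eq:derivative} are diagonal in an eigenbasis of $B$, and both
sides vanish on the eigenvectors with index $k>r$. Fix $k\leq r$. The
corresponding eigenvalue of $W_m(t)$ is $t+v_m$, where
$v_m=x_k\sigma_m(x_{\hat k})/\sigma_m(x)$. We have $x_k'=-1$ and
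\[
 \sigma_m(x)'=-(r-m+1)\sigma_{m-1}(x),\qquad
 \sigma_m(x_{\hat k})'=-(r-m)\sigma_{m-1}(x_{\hat k}).
\]
Put $\kappa=\sigma_{m-1}(x)/\sigma_m(x)$. Then
$x_k\sigma_{m-1}(x_{\hat k})/\sigma_m(x)=\kappa v_{m-1}$, and
\eqref{eq:recurrence} gives
$\sigma_m(x_{\hat k})/\sigma_m(x)=1-\kappa v_{m-1}$. Consequently,
\[
 v_m'=-(1-\kappa v_{m-1})-(r-m)\kappa v_{m-1}+(r-m+1)\kappa v_m.
\]
Thus $1+v_m'=\kappa\bigl[2v_m+(r-m-1)(v_m-v_{m-1})\bigr]$, as
required.
\end{proof}

The second term in \eqref{eq:derivative} is negative semidefinite.
For a functional that is largest at the index $m$, however, it has the
favorable sign.

\begin{lemma}[Maximum principle]\label{lem:maximum}
Let $j\in\{1,\dots,n\}$, and let $f$ be a real linear functional on the
Hermitian matrices that is nonnegative on $\FW_{n-j+1}$. Then
\[
 \Phi(t)=\max_{0\leq m\leq j-1}f\bigl(W_m(t)\bigr)
\]
is nondecreasing on $[0,\lambda_j(B)]$.
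\end{lemma}
\begin{proof}
Fix $0\leq t<\lambda_j(B)$ and an index $m$ that attains the maximum.
We claim that $f(W_m'(t))\geq0$. This is clear for $m=0$, since $W_0$
is constant. Let $m\geq1$. The rank $r$ of $X_t$ is at least $j$, so
$r-m-1\geq0$. By the choice of $m$,
\[
 f\bigl(W_m(t)-W_{m-1}(t)\bigr)\geq0.
\]
By the choice of $m$ again, and because
$V_{j-1}(X_t)\in\FW_{n-j+1}$,
\[
 f\bigl(V_m(X_t)\bigr)
 =f\bigl(W_m(t)-W_{j-1}(t)\bigr)+f\bigl(V_{j-1}(X_t)\bigr)\geq0.
\]
The claim now follows from \eqref{eq:derivative}. Since
$\Phi\geq f(W_m)$ with equality at $t$, the lower right Dini derivative
of $\Phi$ is nonnegative throughout $[0,\lambda_j(B))$. A continuous
function with this property is nondecreasing.
\end{proof}

\subsection{Construction of the chain}

\begin{proof}[Proof of Lemma~\ref{lem:nested}(1)]
Define
\[
 \mathcal K_j=\conv\{W_0(\beta_j),\dots,W_{j-1}(\beta_j)\}
 \quad(1\leq j\leq n),\qquad \mathcal K_{n+1}=\{0\}.
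\]
We show that
\begin{equation}\label{eq:inclusion}
 \mathcal K_{j+1}\subseteq\mathcal K_j-\FW_{n-j+1},
 \qquad j\in\{1,\dots,n\}.
\end{equation}
The set on the right is closed and convex. If it omits some
$M\in\mathcal K_{j+1}$, then there is a linear functional $f$ whose
supremum over that set is smaller than $f(M)$. Such an $f$ is
nonnegative on $\FW_{n-j+1}$, and $f(M)>\Phi(\beta_j)$ in the notation
of Lemma~\ref{lem:maximum}.

Suppose that $j<n$. By Lemma~\ref{lem:sampling}(2),
$W_{j-1}(t)-W_j(t)\in\FW_{n-j+1}$, so $f(W_m(t))\leq\Phi(t)$ holds
for $m=j$ as well as for $m<j$. Hence, by Lemma~\ref{lem:maximum},
\[
 f(M)\leq\Phi(\beta_{j+1})\leq\Phi(\beta_j).
\]
If $j=n$, then $M=0$ and $W_{n-1}(0)=V_{n-1}(B)\in\FW_1$, so
\[
 f(M)=0\leq f\bigl(W_{n-1}(0)\bigr)\leq\Phi(0)\leq\Phi(\beta_n).
\]
Either case is a contradiction, which proves \eqref{eq:inclusion}.

Starting from $M_{n+1}=0$, use \eqref{eq:inclusion} to choose
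$M_j\in\mathcal K_j$ with $M_j-M_{j+1}\in\FW_{n-j+1}$ for
$j=n,\dots,1$. Since $\mathcal K_1=\{B\}$, we end with $M_1=B$.
By \eqref{eq:W-order}, every member of $\mathcal K_j$ dominates
$W_{j-1}(\beta_j)$.
\end{proof}

\section{Comparison with the symmetric and projection bounds}
\label{sec:comparison}

\subsection{The symmetric bound}

Let $L_{\rm sym}(A,B)$ and $L_\star(A,B)$ be the right-hand sides of
\eqref{eq:LY} and \eqref{eq:main} for $k=n$. By \eqref{eq:star},
\[
 L_{\rm sym}(A,B)\leq L_\star(A,B)\leq nL_{\rm sym}(A,B).
\]
The two bounds are therefore positive for the same pairs. The first
inequality is strict unless one rectangle has the area of the whole
union. For two correlation matrices of order $2$ whose off-diagonal
entries have moduli $\alpha$ and $\gamma$,
\[
 L_{\rm sym}=1-\min\{\alpha,\gamma\},\qquad
 L_\star=1-\alpha\gamma=\lambda_{\min}(A\circ B).
\]
For a singular example, let $A=B=I-\mathbf1\mathbf1^*/n$, where
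$\mathbf1$ is the all-ones vector. Here $\mu_i(A)=1-i/n$, so
\[
 L_{\rm sym}\leq\frac{(n-1)^2}{4n^2},\qquad
 L_\star=\frac{(n-1)(n-2)}{2n^2}.
\]

\subsection{The projection bound as a choice of thresholds}

The bound \eqref{eq:projection} uses more than the two profiles, and
it can be positive when $L_\star=0$; see the first example in
\cite[Section~4.3]{LuoYang2026}. It is nevertheless a consequence of
Theorem~\ref{thm:matrix}. Write $\lambda_j=\lambda_j(B)$ and
$\lambda_{n+1}=0$, and choose $\beta_j=\lambda_j$. Since
$X_{\lambda_j}$ has rank at most $j-1$,
\[
 W_{j-1}(\lambda_j)=T_{\lambda_j}
 =\sum_{q\geq j}(\lambda_q-\lambda_{q+1})P_q.
\]
Thus \eqref{eq:matrix} gives, for every $r$,
\[
 A\circ B\succeq\sum_{q=1}^n\mu_{n-q+1}(A)(\lambda_q-\lambda_{q+1})\diag(P_q)
 \succeq\mu_{n-r+1}(A)\lambda_r\diag(P_r).
\]
The second step keeps the terms with $q\geq r$. This particular choice
can also be derived by adding instances of
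\cite[Theorem~5]{HornLuoXuYang2026}. Optimizing over $\beta$ in
\eqref{eq:matrix} yields one bound that is at least as large as each of
$L_\star(A,B)$, $L_{\rm sym}(A,B)$, and $L_{\rm proj}(A\mid B)$.

\subsection{A gain over both bounds at once}

\begin{proposition}\label{prop:gain}
For every $n$ and $\varepsilon>0$, there is a positive definite $B$ of
order $n$ such that
\[
 L_\star(B,B)\geq(n-\varepsilon)
 \max\{L_{\rm sym}(B,B),\ L_{\rm proj}(B\mid B)\}.
\]
\end{proposition}
\begin{proof}
Let $b_i=\rho^{i-1}$ with $0<\rho<1$, and take $B=K(g_b;\delta,w)$.
Limits in $w$ and $\delta$ are taken as in Lemma~\ref{lem:confluent}.
That lemma gives
\[
 L_{\rm sym}(B,B)\to\rho^{n-1},\qquad
 L_\star(B,B)\to\rho^{n-1}\bigl(n-(n-1)\rho\bigr).
\]
Fix $r$, put $h(z)=z^{n-r}+\eta(1+\cdots+z^{n-1})$ with $\eta>0$, and
let $C=K(h;\delta,w)$. Applying \eqref{eq:projection} to $C\circ B$
gives
\[
 \lambda_r(B)\min_\ell(P_r)_{\ell\ell}
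 \leq\frac{\mu_n(C\circ B)}{\mu_{n-r+1}(C)}
 \longrightarrow\frac{\tau_n(hg_b)}{\tau_{n-r+1}(h)}.
\]
The last quotient tends to $b_r$ as $\eta\downarrow0$, and $B$ does not
depend on $\eta$. The upper limit of $L_{\rm proj}(B\mid B)$ is
therefore at most $\max_rb_{n-r+1}b_r=\rho^{n-1}$. Choosing $\rho$
small completes the proof.
\end{proof}

The combined bound of \cite[Proposition~4.1]{LuoYang2026} never
exceeds $L_{\rm sym}+L_{\rm proj}$. On these matrices, $L_\star$ is
therefore at least $(n-\varepsilon)/2$ times that bound as well.

\section{Multifactor and Khatri--Rao consequences}\label{sec:extensions}

\begin{corollary}[Multifactor inequality]\label{cor:multifactor}
Let $a^{(1)},\dots,a^{(m)}\in\R^n$ be profiles. If $A_\ell\succeq0$
and $\mu(A_\ell)\geq a^{(\ell)}$ for each $\ell$, then
\begin{equation}\label{eq:multifactor}
 \mu_k(A_1\circ\cdots\circ A_m)\geq
 \tau_k\bigl(g_{a^{(1)}}\cdots g_{a^{(m)}}\bigr),
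 \qquad k\in\{1,\dots,n\}.
\end{equation}
The right-hand side is the infimum of the left-hand side over all such
matrices.
\end{corollary}
\begin{proof}
The numbers $\tau_1(g),\dots,\tau_n(g)$ determine, and are determined
by, the value $g(1)$ and the residue of $g$ modulo $z^{n-1}$. Both of
these are multiplicative. By \eqref{eq:convolution}, the right-hand
side of \eqref{eq:multifactor} is therefore the $k$th entry of the
iterated product $a^{(1)}\star\cdots\star a^{(m)}$. The inequality
follows by induction from Theorem~\ref{thm:main}(1) and the
monotonicity of $\star$. For sharpness, repeat the proof of
Theorem~\ref{thm:main}(2), using the same $\delta$ and $w$ for all $m$
factors.
\end{proof}

Suppose that $\sum_\ell(i_\ell-1)\geq k-1$. Keeping only the terms of
degree at least $i_\ell-1$ in the $\ell$th polynomial gives the product
bound $\prod_\ell\mu_{i_\ell}(A_\ell)$ of
\cite[Corollary~5.1]{LuoYang2026}.

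\begin{corollary}[Khatri--Rao inequality]\label{cor:khatri-rao}
Let $U$ be the columnwise Kronecker product of matrices
$U_1,\dots,U_m$ with $n$ columns, and let
$a^{(\ell)}=\mu(U_\ell^*U_\ell)$. Every $x\in\C^n$ with at most $k$
nonzero entries satisfies
\[
 \|Ux\|^2\geq\tau_k\bigl(g_{a^{(1)}}\cdots g_{a^{(m)}}\bigr)\|x\|^2.
\]
\end{corollary}
\begin{proof}
Apply \eqref{eq:multifactor} to
$U^*U=(U_1^*U_1)\circ\cdots\circ(U_m^*U_m)$.
\end{proof}

The bound is easy to evaluate when only $\mu_1$ and $\mu_2$ are known.
Let $n\geq2$, and let $A\succeq0$ have unit diagonal and off-diagonal
entries of modulus at most $\rho\leq1$. Then
$\mu(A)\geq(1,1-\rho,0,\dots,0)$, and the $m$th Hadamard power of $A$
satisfies
\[
 \mu_k(A^{\circ m})\geq\sum_{t=k-1}^m\binom mt(1-\rho)^t\rho^{m-t}.
\]
From the same data, the product bound gives $(1-\rho)^{k-1}$ for every
$m\geq k-1$, whereas this sum tends to $1$ as $m\to\infty$ if
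$\rho<1$.

For example, let $G=[\exp(-\|y_p-y_q\|^2)]$ be the Gaussian kernel
matrix of $n$ points in a Euclidean space, with mutual distances at
least $d$. For every $m$, it is the $m$th Hadamard power of a
correlation matrix with $\rho=e^{-d^2/m}$. Letting $m\to\infty$ gives,
in every dimension,
\[
 \lambda_{\min}(G)\geq e^{-d^2}\sum_{t\geq n-1}\frac{d^{2t}}{t!}.
\]

\section{Conclusions}\label{sec:conclusions}

The profile of a Hadamard product of positive semidefinite matrices
dominates the convolution of the profiles of its factors. For any
number of factors and any prescribed lower bounds on their profiles,
this is the exact worst case. A further improvement must therefore use
other information about the matrices, as Theorem~\ref{thm:matrix} does
through its thresholds.

One such refinement remains open. In the proof of
Theorem~\ref{thm:matrix}, the matrices $\mu_i(A)I$ may be replaced by
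any diagonal matrices $D_1\succeq\cdots\succeq D_n\succeq0$ such that
$A[S]\succeq D_{|S|}[S]$ for all nonempty $S$. With $D_{n+1}=0$, this
gives $A\circ B\succeq\sum_i\mu_{n-i+1}(B)(D_i-D_{i+1})$. We do not
know whether the same replacement can be made in both factors at once.

\end{document}
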